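# Abelian threefolds of large Griffiths rank over a rational function field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$ we give explicit abelian threefolds over $\mathbb F_p(u)$ whose Griffiths groups have finite but arbitrarily large rank. We compute this rank exactly and show that it equals the order of vanishing predicted by Bloch's conjecture. Relative to the degree of the $L$-function, this order of vanishing is asymptotically as large as possible.

## 1. Introduction.

Let $A$ be an abelian threefold over a global field $K$. Consider the homologically trivial cycles of codimension 2 on $A$, defined over $K$ and with rational coefficients, modulo those which are algebraically trivial over $\overline K$. They form a vector space $\operatorname{Gr}(A)$, whose dimension we call the *Griffiths rank* of $A$. A conjecture of Bloch [Bl] says that this rank is finite and equals the order of vanishing of an $L$-function. We ask whether the rank is bounded when $K$ is fixed, and whether the conjecture can be verified in cases of large rank.

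The corresponding question in codimension 1 concerns Mordell–Weil groups. Tate and Shafarevich [TS] found isotrivial elliptic curves of unbounded rank over $\mathbb F_p(u)$. Ulmer [U] found non-isotrivial ones and proved the conjecture of Birch and Swinnerton-Dyer for them. In codimension 2 there can be no isotrivial examples, since the Griffiths group of an abelian threefold over $\overline{\mathbb F}_p$ is torsion [So].

Over algebraically closed fields the rank can be infinite. Nori [N] proved this for the generic complex abelian threefold, and Shnidman and Sweeting [SS1] for certain cubes of elliptic curves over $\overline{\mathbb Q}$. The cycles used there need larger and larger fields of definition. Over a fixed global field, examples of positive rank are given in [Bl], [BST] and [SS2]. To our knowledge no family of abelian threefolds of unbounded Griffiths rank was known over any global field.

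Theorem 2.1 answers both questions over $\mathbb F_p(u)$, for every $p$. The threefolds are products of two non-isotrivial elliptic curves and a constant one. We obtain no result for simple threefolds or for number fields.

The proof relates the two non-isotrivial factors to a pencil of K3 surfaces whose total space remains dominated by a product of curves throughout a Kummer tower. The use of such towers is due to Ulmer [U] and Berger [Be], and the use of supersingular Fermat curves goes back to [TS] and [SK]. The relation with K3 surfaces is a geometric form of Clausen's identity; for earlier forms see [AOP] and [GT]. For the principle of controlling Chow groups over a function field by a model over the finite field see [J] and [Kah].

## 2. Statements of the results.

We begin with notation. Let $k=\mathbb F_q$ be of characteristic $p$, let $K=k(u)$, and fix a prime $\ell\ne p$. Chow groups have rational coefficients. The groups $H^i$ and $H^i_c$ of a variety are taken over an algebraic closure of its ground field, with coefficients in $\mathbb Q_\ell$. Frobenius means geometric Frobenius.

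For an abelian threefold $A$ over $K$ let $N^1\subset H^3(A)$ be the sum of the images of all maps $H^1(D)(-1)\to H^3(A)$ induced by correspondences from smooth projective curves $D$ over $\overline K$. Put $M(A)=H^3(A)/N^1$. Bloch's conjecture is the equality
$$\dim \operatorname{Gr}(A)=\operatorname{ord}_{s=2}L(M(A),s).$$

Define elliptic curves $E$ and $E'$ over $\mathbb F_p(t)$ as follows. If $p$ is odd, put $\delta=1-t$ and
$$E:\ y^2=x(x^2-2\delta x+\delta),\qquad E':\ \delta y^2=x(x^2-2\delta x+\delta).$$
If $p=2$, put
$$E=E':\ y^2+xy=x^3+tx.$$
The $j$-invariant is $64(4t-1)^3/t$ in the first case and $1/t^2$ in the second.

Let $E_0$ be an elliptic curve over $\mathbb F_p$ with $p+1$ points. Such a curve exists for every $p$. It is supersingular, and the square of its Frobenius is $-p$. For $d$ prime to $p$ we substitute $t=u^d$ and obtain a principally polarized abelian threefold over $K$,
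$$A_d=E\times E'\times E_0 .$$
Let $\varphi$ denote Euler's function and $o_e(q)$ the order of $q$ modulo $e$.

**Theorem 2.1.** *Suppose that $d$ divides $p^n+1$ for some odd $n$. Then $\operatorname{Gr}(A_d)$ is finite dimensional, and*
$$\dim\operatorname{Gr}(A_d)=\operatorname{ord}_{s=2}L(M(A_d),s)=2\sum_{e\mid d,\ e>2}\frac{\varphi(e)}{o_e(q)} .$$

**Corollary 2.2.** *For every prime $p$, the Griffiths rank of abelian threefolds over $\mathbb F_p(u)$ is unbounded. More precisely, let $d=p^n+1$ with $n$ odd. Over $\mathbb F_p(u)$ the rank of $A_d$ is at least $(p^n-1)/n$. Over $\mathbb F_{p^{2n}}(u)$ it is $2(p^n-1)$ if $p$ is odd, and $2^{n+1}$ if $p=2$.*

*Proof.* For $e\mid d$ we have $o_e(p)\le 2n$ and $o_e(p^{2n})=1$. The sum of the $\varphi(e)$ with $e\mid d$ and $e>2$ is $d-2$ for even $d$ and $d-1$ for odd $d$. $\square$

## 3. Proof of the theorem.

We use contravariant Chow motives with rational coefficients, and write $\mathbb L$ for the Lefschetz motive. The following known results will be needed.

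**(a)** (Kimura [Ki]) A homologically trivial endomorphism of a direct summand of the motive of a product of curves is nilpotent. In particular such a summand is zero if its cohomology is zero.

**(b)** (Igusa [I]) The geometric $\ell$-adic monodromy group of a non-isotrivial elliptic curve over a global function field is open in $SL_2(\mathbb Z_\ell)$.

**(c)** ([J], §9) For a smooth projective $X$ over $K$ there is an Abel–Jacobi map
$$AJ: CH^2(X)_{\rm hom}\to H^1(K,H^3(X)(2)).$$
It is compatible with correspondences and with field extensions. If $X$ and a cycle are spread out over an open curve, the image of the cycle is obtained from its class on the total space by the Leray spectral sequence.

Put $S=E\times E'$. Over $\overline K$ we have $E'\simeq E$ and $\operatorname{End}(E)=\mathbb Z$. There is a decomposition
$$h(S)=\mathfrak t\oplus\mathfrak r, \tag{1}$$
where $\mathfrak t$ is the transcendental motive of $S$ (see [KMP]), and $\mathfrak r$ becomes over $\overline K$ a sum of motives $\mathbb L^i$ and $h^1(E)\otimes\mathbb L^i$. The cohomology $T$ of $\mathfrak t$ is the orthogonal complement of the divisor classes in $H^2(S)$. Up to a quadratic character it is $\operatorname{Sym}^2H^1(E)$. By (b) it is absolutely irreducible under every open subgroup of the geometric Galois group.

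Next we introduce the K3 surfaces. Put
$$f(z)=1-z^2,\quad \iota(z)=-z\qquad (p\text{ odd}),$$
$$f(z)=z^2+z,\quad \iota(z)=z+1\qquad (p=2).$$
In both cases $f$ has two simple zeros, $f\circ\iota=f$, and $\iota$ fixes $\infty$. For a nonzero element $t$ of a field of characteristic $p$ let
$$Y_t\subset\mathbb A^3:\qquad f(z_1)f(z_2)f(z_3)=t .$$
The involutions $\iota_1,\iota_2,\iota_3$ of the three coordinates generate a group $G\simeq(\mathbb Z/2)^3$ acting on $Y_t$.

A superscript $-$ denotes the part on which every $\iota_i$ acts by $-1$. For a product with $E_0$ we require in addition that the inversion of $E_0$ acts by $-1$. This last condition cuts out $h^1(E_0)$ from $h(E_0)$.

**Lemma 3.1.** *The closure $\overline Y_t$ of $Y_t$ in $(\mathbb P^1)^3$ has only ordinary double points, and blowing them up gives a K3 surface $X_t$ with an action of $G$. Moreover:*

(i) *$H^i_c(Y_t)^-\simeq H^i(X_t)^-$ for all $i$, and these spaces vanish for $i\neq2$.*

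(ii) *For $t\ne1$ the restriction $CH^2(X_t\times E_0)^-\to CH^2(Y_t\times E_0)^-$ is bijective.*

*Proof.* A singular point of $Y_t$ satisfies $f'(z_i)=0$ for all $i$. This happens only if $p$ is odd and $t=1$. The point is then the origin, which is an ordinary double point.

Put $w_i=1/z_i$. Near a point where only $z_1$ is infinite, the equation reads
$$(\text{unit})\cdot f(z_2)f(z_3)=tw_1^2.$$
Such a point is singular exactly if $f(z_2)=f(z_3)=0$, and then it is an ordinary double point. Where exactly $z_1$ and $z_2$ are infinite, the equation is $(\text{unit})\cdot f(z_3)=tw_1^2w_2^2$, and the surface is smooth. The point $(\infty,\infty,\infty)$ does not lie on $\overline Y_t$. Since $\overline Y_t$ has degree $(2,2,2)$, its resolution $X_t$ is a K3 surface.

The boundary $\overline Y_t\setminus Y_t$ is the union of the three $G$-stable sets $\{z_i=\infty\}$, and $\iota_i$ acts trivially on the $i$-th of them. Hence $H^i_c(Y_t)^-=H^i(\overline Y_t)^-$. Every exceptional curve is stable under one of the three involutions, so it does not contribute to the minus part. Thus $H^i(\overline Y_t)^-=H^i(X_t)^-$. A K3 surface has no odd cohomology, and $G$ acts trivially on $H^0$ and $H^4$. This gives (i).

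Every component $B$ of $X_t\setminus Y_t$ is a projective line stable under some $\iota_i$. This involution acts trivially on the Chow groups of $B\times E_0$. So (ii) follows from the localization sequence. $\square$

In the next two lemmas the ground field is $\mathbb F_p(t)$, and we omit the index $t$. Let $G^+\subset G$ be the subgroup of products of an even number of the $\iota_i$. The surface $Z=Y/G^+$ has coordinates $\xi_i=f(z_i)$ and $w$, where $w=z_1z_2z_3$ for odd $p$ and $w=z_1+z_2+z_3$ for $p=2$. They satisfy $\xi_1\xi_2\xi_3=t$ and
$$w^2=(1-\xi_1)(1-\xi_2)(1-\xi_3),\qquad\text{respectively}\qquad w^2+w=\xi_1+\xi_2+\xi_3 .$$

**Lemma 3.2.** *There is a dominant rational map $\psi:S\dashrightarrow Z$ over $\mathbb F_p(t)$.*

*Proof.* Let $(x_1,y_1)$ and $(x_2,y_2)$ be the coordinates on $E$ and $E'$. Put $\sigma=x_1+x_2$ and $m=x_1x_2$.

Suppose that $p$ is odd. Write $g_i=x_i^2-2\delta x_i+\delta$ and
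$$P=(m+\delta)\sigma-4\delta m,\qquad Q=m+\delta-\delta\sigma .$$
We have
$$g_1g_2=(m-\delta)^2-2\delta\sigma(m+\delta)+\delta\sigma^2+4\delta^2m.$$
Together with $(x_1-x_2)^2=\sigma^2-4m$ this gives
$$P^2=(m-\delta)^2(x_1-x_2)^2+4mg_1g_2,\qquad Q^2=g_1g_2-t\delta(x_1-x_2)^2. \tag{2}$$
Define
$$\xi_1=-\frac{(m-\delta)^2}{4\delta m},\qquad 
\xi_2=-\frac{4mg_1g_2}{(m-\delta)^2(x_1-x_2)^2},\qquad 
\xi_3=\frac{t\delta(x_1-x_2)^2}{g_1g_2}.$$
The product of these functions is $t$. By (2),
$$1-\xi_1=\frac{(m+\delta)^2}{4\delta m},\qquad 
1-\xi_2=\frac{P^2}{(m-\delta)^2(x_1-x_2)^2},\qquad 
1-\xi_3=\frac{Q^2}{g_1g_2}.$$
On $S$ we have $\delta mg_1g_2=(\delta y_1y_2)^2$. So we may take
$$w=\frac{(m+\delta)PQ}{2\delta y_1y_2(m-\delta)(x_1-x_2)} .$$
The function $\xi_1$ is a nonconstant function of $m$, and $\xi_3$ is nonconstant on a general level curve of $m$. Hence $\psi$ is dominant.

Suppose that $p=2$. Then $(y_i/x_i)^2+y_i/x_i=x_i+t/x_i$ and $(x_1/\sigma)^2+x_1/\sigma=m/\sigma^2$. So the equations of $Z$ are satisfied by
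$$\xi_1=\sigma,\qquad \xi_2=\frac{t\sigma}m,\qquad\xi_3=\frac m{\sigma^2},\qquad w=\frac{y_1}{x_1}+\frac{y_2}{x_2}+\frac{x_1}\sigma .$$
Since $\sigma$ and $m$ are algebraically independent, $\psi$ is dominant. $\square$

**Lemma 3.3.** *The motive $\mathfrak t$ is isomorphic to a direct summand of $h(X)^-$ whose complement has zero cohomology. In particular $H^2(X)^-\simeq T$.*

*Proof.* Write $f_*\mathbb Q_\ell=\mathbb Q_\ell\oplus\mathcal L$ on $\mathbb G_m$. By Lemma 3.1 the space $H=H^2(X)^-$ is the generic stalk of the multiplicative convolution $\mathcal L*_!\mathcal L*_!\mathcal L$.

For odd $p$ the sheaf $\mathcal L$ is the Kummer sheaf of $1-\xi$ for the quadratic character $\rho$. Up to a shift, the convolution is then geometrically the hypergeometric sheaf with parameters $(1,1,1;\rho,\rho,\rho)$. For $p=2$ the sheaf $\mathcal L$ is the Artin–Schreier sheaf, and the convolution is the Kloosterman sheaf with parameters $(1,1,1)$.

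By [Kat], Theorem 8.4.2, these sheaves have generic rank 3 and are geometrically irreducible, and their monodromy at $0$ is a single unipotent Jordan block. The geometric Galois group acts on divisor classes through a finite quotient. Hence $H$ meets their span only in zero.

Choose a dense open $Z^\circ\subset Z$ over which $Y\to Z$ is étale, with preimage $Y^\circ$. Choose a dense open $S^\circ\subset S$ which $\psi$ maps into $Z^\circ$. Let $\Phi\subset S\times X$ be the closure of $S^\circ\times_{Z^\circ}Y^\circ$. A class $a\in H$ is invariant under $G^+$, so $a|_{Y^\circ}$ is the pullback of a class $b\in H^2(Z^\circ)$. We have
$$(\Phi^*a)|_{S^\circ}=4\,\psi^*b .$$

Suppose that $\Phi^*a$ lies in the span of the divisor classes. Then $\psi^*b$ vanishes on a dense open set. Since $\psi$ is generically finite, the trace map shows that the same holds for $b$, and therefore for $a$. So $a$ lies in the span of the divisor classes of $X$, which forces $a=0$.

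Thus $\Phi^*$ induces a morphism $\alpha:h(X)^-\to\mathfrak t$ which is injective on cohomology. It is bijective on cohomology, since both sides have dimension 3. The morphism $\beta:\mathfrak t\to h(X)^-$ induced by $\Phi_*$ acts as the adjoint of $\alpha$, so it is bijective on cohomology as well.

By Schur's lemma $\alpha\beta$ acts on $T$ as a scalar $c\neq0$. This scalar is rational, because its trace $3c$ is an intersection number. By (a) the endomorphism $\alpha\beta-c$ of $\mathfrak t$ is nilpotent. Hence $\alpha\beta$ is invertible, which proves the lemma. $\square$

For $e$ prime to $p$ let $C_e$ be the smooth projective curve over $\mathbb F_p$ with equation $v^e=f(z)$. Its quotient by $\iota$ is the $v$-line, so $h(C_e)^-=h^1(C_e)$.

**Lemma 3.4.** *If $e$ divides $p^m+1$, the Frobenius of $\mathbb F_{p^{2m}}$ acts on $H^1(C_e)$ as the scalar $-p^m$.*

*Proof.* Put $r=p^m$. The Hermitian curve has genus $r(r-1)/2$ and $r^3+1$ points over $\mathbb F_{r^2}$. Hence the Frobenius of this field acts on its first cohomology as $-r$. It suffices to show that the Hermitian curve covers $C_e$.

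For odd $p$ use the model $a^{r+1}+b^{r+1}=1$ and put $z=a^{(r+1)/2}$. For $p=2$ use the model $a^r+a=b^{r+1}$ and put $z=a+a^2+a^4+\dots+a^{r/2}$. In both cases put $v=b^{(r+1)/e}$. $\square$

From now on $d$ is as in the theorem, $C=C_d$, and $X$, $Y$, $S$ are considered over $K$ by means of $t=u^d$. Let $W\subset\mathbb A^3\times\mathbb G_m$ be the smooth threefold over $k$ given by
$$f(z_1)f(z_2)f(z_3)=u^d .$$
The generic fibre of $u:W\to\mathbb G_m$ is $Y$. For an open set $U\subset \mathbb G_m$ we write $W_U$ for its preimage.

Let $C^\circ\subset C$ be the open set where $v\neq0,\infty$. Setting $u=v_1v_2v_3$ defines a $G$-equivariant morphism $(C^\circ)^3\to W$. Over $\overline k$ it is an étale Galois covering with group
$$\Delta=\{(\zeta_1,\zeta_2,\zeta_3)\in\mu_d^3:\ \zeta_1\zeta_2\zeta_3=1\}.$$
Put
$$V=\big(H^3(C^3)^-\big)^\Delta=\big(H^1(C)^{\otimes3}\big)^\Delta .$$
Since $W_U$ is the quotient by $\Delta$ of an open subset of $C^3$, the map which forgets supports factors as
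$$H^3_c(W_U)^-\longrightarrow V\longrightarrow H^3(W_U)^- . \tag{3}$$

**Lemma 3.5.** *For every dense open $U\subset\mathbb G_m$, the first map in (3) is surjective and the second is injective.*

*Proof.* The cokernel of $H^3_c(W_U)^-\to H^3_c(W)^-$ embeds into the sum of the spaces $H^3_c(Y_{c^d})^-$, where $c$ runs through the geometric points of $\mathbb G_m\setminus U$. These spaces vanish by Lemma 3.1 (i).

The map $H^1_c(C^\circ)\to H^1(C)$ is surjective. By the Künneth formula so is $H^3_c(W)^-\to V$. This proves the first assertion, and the second follows by Poincaré duality. $\square$

For small $U$ the surface $X$ extends to a smooth projective family $\pi:\mathcal X\to U$ which carries an action of $G$ and contains $W_U$. Put $\mathcal H=(R^2\pi_*\mathbb Q_\ell)^-$. Lemma 3.1 (i), the Leray spectral sequence and duality give
$$H^3_c(W_U)^-=H^3_c(\mathcal X)^-=H^1_c(U,\mathcal H),\qquad H^3(W_U)^-=H^3(\mathcal X)^-=H^1(U,\mathcal H). \tag{4}$$
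Let $F$ be the Frobenius of $k$, and put
$$R=V\otimes H^1(E_0)(2).$$
The motive $h(X\times E_0)^-$ has cohomology only in degree 3. So $AJ$ is defined on all of $CH^2(X\times E_0)^-$.

**Lemma 3.6.** *The space $CH^2(X\times E_0)^-$ has dimension $\dim R^{F=1}$, and $AJ$ is injective on it.*

*Proof.* By Lemma 3.4 the Jacobian of $C$ is isogenous over $\overline k$ to a power of $E_0$. The surface $E_0\times E_0$ has geometric Picard number 6, so (a) gives $h^1(E_0)^{\otimes2}\simeq\mathbb L^{\oplus4}$ over $\overline k$. Therefore
$$h(C^3\times E_0)^-=h^1(C)^{\otimes3}\otimes h^1(E_0)$$
becomes over $\overline k$ a sum of copies of $\mathbb L^2$. The cycle class thus identifies $CH^2((C^3\times E_0)_{\overline k})^-\otimes\mathbb Q_\ell$ with $H^4(C^3\times E_0)^-(2)$.

Let $\Lambda$ be the subspace of $CH^2((C^3\times E_0)_{\overline k})^-$ fixed by $\Delta$ and by $\operatorname{Gal}(\overline k/k)$. Then
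$$\Lambda\otimes\mathbb Q_\ell= R^{F=1}.$$
Restriction of cycles to an open set or to a generic fibre is surjective, and Chow groups with rational coefficients satisfy Galois descent. With Lemma 3.1 (ii) we obtain surjections
$$\Lambda\longrightarrow CH^2(W\times E_0)^-\longrightarrow CH^2(Y\times E_0)^-\simeq CH^2(X\times E_0)^- .$$
Both assertions follow if we show that the image $z$ of a nonzero $\lambda\in\Lambda$ has $AJ(z)\ne0$.

Spread $z$ out to an element of $CH^2(\mathcal X\times E_0)^-$. After shrinking $U$, it agrees with the image of $\lambda$ on $W_U\times E_0$. By Lemma 3.5 and (4), its cycle class is a nonzero element of
$$H^4(\mathcal X\times E_0)^-(2)=H^1(U,\mathcal H)\otimes H^1(E_0)(2).$$
Inflation from the fundamental group of $U_{\overline k}$ embeds this space into $H^1\big(\overline k(u),H^3(X\times E_0)^-(2)\big)$. By (c) the image of the class is the restriction of $AJ(z)$ to $\overline k(u)$. So $AJ(z)\neq0$. $\square$

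It remains to pass from rational to algebraic equivalence. Put $M=T\otimes H^1(E_0)$, which is a direct summand of $H^3(A_d)$.

**Lemma 3.7.** *Let $D$ be a smooth projective curve over a finite extension $K'$ of $K$. Then every Galois equivariant map $H^1(D)(-1)\to M$ is zero.*

*Proof.* Enlarge $K'$ so that $E'\simeq E$ and the Galois group acts on $H^1(E_0)$ by a scalar character $\eta$. Then $M$ is a sum of two copies of the irreducible representation $\operatorname{Sym}^2H^1(E)\otimes\eta$. A nonzero map would exhibit this representation as a quotient of $H^1(D)(-1)$.

Since $j(E)$ is not constant, there is a place of $K'$ at which $D$ has good reduction and $E$ has good ordinary reduction. Let $q'$ be the cardinality of its residue field. The Frobenius eigenvalues on $H^1(D)(-1)$ are algebraic integers divisible by $q'$.

Fix a place of $\overline{\mathbb Q}$ above $p$, and let $a$ be the Frobenius eigenvalue on $H^1(E)$ which is a unit there. Then $\operatorname{Sym}^2H^1(E)\otimes\eta$ has an eigenvalue $\pm a^2\sqrt{q'}$. It is not divisible by $q'$, which is a contradiction. $\square$

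**Proof of Theorem 2.1.** Put $\mathfrak m=\mathfrak t\otimes h^1(E_0)$. By Lemma 3.3 this is a direct summand of $h(X\times E_0)^-$ whose complement has zero cohomology. The map $AJ$ vanishes on $CH^2$ of the complement, so this group is zero by Lemma 3.6. The same lemma now shows that
$$\dim CH^2(\mathfrak m)=\dim R^{F=1},$$
and that $AJ:CH^2(\mathfrak m)\to H^1(K,M(2))$ is injective.

By (1) we have
$$h(A_d)=\mathfrak m\ \oplus\ \mathfrak t\otimes(\mathbf 1\oplus\mathbb L)\ \oplus\ \mathfrak r\otimes h(E_0).$$
Over $\overline K$ the complement of $\mathfrak m$ is a sum of direct summands of motives $h(S)\otimes\mathbb L^i$ and $h(E\times E_0)\otimes\mathbb L^i$. On a surface, homological and algebraic equivalence agree for cycles with rational coefficients. Hence $CH^2(\mathfrak m)\to\operatorname{Gr}(A_d)$ is surjective.

Let $z$ lie in the kernel of this map. Over a finite extension $K'$ it is a sum of images of zero-cycles of degree zero on curves under correspondences. By (c) and Lemma 3.7, $AJ(z)$ vanishes in $H^1(K',M(2))$. Restriction to $K'$ is injective on Galois cohomology with $\mathbb Q_\ell$-coefficients. So $AJ(z)=0$, and therefore $z=0$. This proves
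$$\dim\operatorname{Gr}(A_d)=\dim R^{F=1}. \tag{5}$$

Over $\overline K$, the complement of $M$ in $H^3(A_d)$ comes from summands $h^1(E)\otimes\mathbb L$ and $h^1(E_0)\otimes\mathbb L$. So it is contained in $N^1$, and by Lemma 3.7 it equals $N^1$. Thus $M(A_d)=M$.

Let $j:U\to\mathbb P^1$ be the inclusion. Since $T$ is geometrically irreducible of dimension 3, the sheaf $j_*\mathcal H$ has cohomology only in degree 1. This cohomology is the image of $H^1_c(U,\mathcal H)$ in $H^1(U,\mathcal H)$, which is $V$ by (4) and Lemma 3.5. The trace formula gives
$$L(M(A_d),s)=\det\big(1-q^{2-s}F\mid R\big). \tag{6}$$

Frobenius acts semisimply on the first cohomology of a curve, hence on $R$. So (5) and (6) give the first equality of the theorem. The second is Proposition 4.1 below. $\square$

## 4. Orbits of Frobenius.

We keep the assumption that $d$ divides $p^n+1$ with $n$ odd.

**Proposition 4.1.**
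$$\det(1-xF\mid R)=\prod_{e\mid d,\ e>2}\big(1-x^{o_e(q)}\big)^{2\varphi(e)/o_e(q)} .$$

*Proof.* Extend the coefficients to $\overline{\mathbb Q}_\ell$, and let $H_\chi\subset H^1(C)$ be the eigenspace of a character $\chi$ of $\mu_d$. The corresponding tame rank one sheaf on the $z$-line has monodromy $\chi$ at the two zeros of $f$ and $\chi^{-2}$ at infinity. So $\dim H_\chi=1$ if $\chi^2\neq1$, and $H_\chi=0$ otherwise.

A triple of characters is trivial on $\Delta$ exactly if its three entries agree. Hence
$$R=\bigoplus_{\chi^2\ne1}R_\chi,\qquad R_\chi=H_\chi^{\otimes3}\otimes H^1(E_0)(2),\qquad\dim R_\chi=2 .$$

Let $\chi$ have order $e>2$. Then $o_e(p)$ divides $2n$ but not $n$, so $o_e(p)=2m$ with $m\mid n$. Both $m$ and $n/m$ are odd, and therefore $p^m\equiv p^n\equiv-1 \pmod e$. Since $H_\chi\subset H^1(C_e)$, Lemma 3.4 shows that the Frobenius of $\mathbb F_{p^{2m}}$ acts on $R_\chi$ as
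$$\frac{(-p^m)^3\,(-p)^m}{p^{4m}}=(-1)^{m+1}=1 .$$
The operator $F^{o_e(q)}$ is a power of this Frobenius, so it acts trivially on $R_\chi$.

The $\varphi(e)$ spaces $R_\chi$ with $\chi$ of order $e$ are permuted by $F$ in cycles of length $o_e(q)$. Each cycle contributes the factor $(1-x^{o_e(q)})^2$. $\square$

**Proposition 4.2.** *Let $n$ be an odd prime and $d=p^n+1$. The Griffiths rank of $A_d$ over $\mathbb F_p(u)$ is*
$$\frac{p^n-p}{n}+p-1\quad\text{for odd }p,\qquad\qquad\frac{2^n-2}n+2\quad\text{for }p=2 .$$

*Proof.* A divisor $e>2$ of $d$ has $o_e(p)=2$ if it divides $p+1$, and $o_e(p)=2n$ otherwise. In the first case the sum of the $\varphi(e)$ is $p-1$ for odd $p$ and $2$ for $p=2$. In the second case it is $p^n-p$. $\square$

For small $p$ and $n$ the ranks are as follows.

| $n$ | $p=2$ | $p=3$ | $p=5$ | $p=7$ |
|---|---|---|---|---|
| 3 | 4 | 10 | 44 | 118 |
| 5 | 8 | 50 | 628 | 3366 |
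| 7 | 20 | 314 | 11164 | 117654 |

## 5. The size of the ranks.

Let $d=p^n+1$ with $n$ odd, and let $N=\dim R$ be the degree of $L(M(A_d),s)$ as a polynomial in $q^{-s}$. Over $\mathbb F_{p^{2n}}(u)$, Proposition 4.1 gives
$$L(M(A_d),s)=(1-q^{2-s})^N,$$
so the rank equals the degree. Over $\mathbb F_p(u)$ the rank is at least $N/2n$. Since $N\ge p^n$, we obtain
$$\dim\operatorname{Gr}(A_d)\ \ge\ \frac{N}{2\log_pN}. \tag{7}$$

The argument which Brumer [Br] used for elliptic curves shows that the order of vanishing cannot be asymptotically larger.

**Proposition 5.1.** *Fix $q$. Let $A$ run through abelian threefolds over $\mathbb F_q(u)$ for which $M(A)$ has no geometrically trivial constituent. Let $N$ be the degree of $L(M(A),s)$. Then, as $N\to\infty$,*
$$\operatorname{ord}_{s=2}L(M(A),s)\le(1+o(1))\frac N{2\log_qN}.$$

*Proof.* By [D] the inverse roots of the $L$-function have the form $q^2e^{i\theta_1},\dots,q^2e^{i\theta_N}$. The stalks of the associated sheaf on $\mathbb P^1$ have weights at most 3 and dimension at most 20. So for $m\ge1$ the trace formula gives
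$$\Big|\sum_{\nu=1}^Ne^{im\theta_\nu}\Big|\le20\,(q^m+1)\,q^{-m/2}\le40\,q^{m/2}.$$

The Fejér kernel $\sum_{|m|<b}(1-|m|/b)e^{im\theta}$ is nonnegative and takes the value $b$ at $\theta=0$. Summing it over the $\theta_\nu$ gives
$$b\cdot\operatorname{ord}_{s=2}L(M(A),s)\le N+80\sum_{m=1}^{b-1}q^{m/2}\le N+200\,q^{b/2}.$$
The assertion follows on taking $b=\lfloor2\log_q(N/\log N)\rfloor$. $\square$

By (7) and Theorem 2.1, the threefolds $A_{p^n+1}$ over $\mathbb F_p(u)$ attain this bound asymptotically, and their whole order of vanishing is accounted for by algebraic cycles.
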